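# Optimal Content-Oblivious Counting in Anonymous Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In *content-oblivious computation*, the nodes of an asynchronous network can only send pulses, that is, messages without content. Chalopin, Chang, Di Luna, and Zhou (2026) recently showed that an anonymous ring with a leader can count its $n$ nodes with $O(n^{3/2})$ pulses, and that $\Omega(n\log n)$ pulses are necessary.

We close this gap by proving that every deterministic algorithm needs $\Omega(n^{3/2})$ pulses. The bound holds even without termination, and even for computing only the parity of $n$ or an arbitrary upper bound on $n$. We then move beyond rings and show that counting in anonymous 2-edge-connected networks with a leader and $m$ edges takes $\Theta(m+n^{3/2})$ pulses. The algorithm rests on a new simulation of message passing, which reduces the best known preprocessing cost from $O(n^8\log n)$ pulses to $O(m)$.

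## 1 Introduction

Censor-Hillel, Cohen, Gelles, and Sela [4] introduced *fully defective networks*, in which noise destroys the content of every message and delays are arbitrary. A node learns only the order in which pulses reach its ports. They proved that a 2-edge-connected network with a leader can nevertheless simulate any message-passing algorithm, at a polynomial overhead.

Chalopin, Chang, Di Luna, and Zhou [6] asked how efficient such networks can be, and focused on *counting* the nodes. For anonymous rings with a leader, they gave an algorithm with $O(n^{3/2})$ pulses and a lower bound of $\Omega(n\log n)$. The latter matches the bit complexity of counting with reliable messages. Their bounds therefore leave open whether losing the content of messages makes counting any harder.

In this paper, we show that it makes counting *polynomially* harder.

**Theorem 1.** *Let $n\ge100$. On the anonymous oriented ring of $n$ nodes with a leader, every deterministic content-oblivious algorithm for any of the following tasks sends more than $n^{3/2}/8$ pulses in some execution, even if it only has to stabilize:*

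1. *computing at the leader a function of the ring size that is not eventually constant;*
2. *computing at the leader an upper bound on the ring size;*
3. *computing a proper coloring or a maximal independent set, even when $n$ is known.*

In particular, the algorithm of [6] is optimal. With reliable messages, the parity of $n$ can be computed with $n$ bits. Hence every deterministic simulation for anonymous networks has overhead $\Omega(\sqrt n)$ on some algorithm.

We further determine the complexity of counting at every edge density.

**Theorem 2.** *There is a deterministic, quiescently terminating content-oblivious algorithm that counts every anonymous 2-edge-connected network with a leader using $O(m+n^{3/2})$ pulses. Conversely, for all $n\ge200$ and $n\le m\le\binom n2$, there is such a network with $n$ nodes and $m$ edges on which every deterministic terminating counting algorithm sends $\Omega(m+n^{3/2})$ pulses.*

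The known simulations for general networks cannot give this bound, because they begin with $O(n^8\log n)$ pulses of preprocessing [4, 6]. We replace them with the following.

**Theorem 3.** *Consider a synchronous message-passing algorithm that sends $\beta$ bits in total, and whose longest message in round $i$ has $b_i$ bits. Let $\tau=\sum_i\max(1,b_i)$. On every 2-edge-connected network with a leader, it can be simulated with quiescent termination using $O(m+n\tau+\beta)$ pulses. An asynchronous algorithm that sends at most $\beta$ bits can be simulated using $O(m+n\beta)$ pulses.*

Thus a round of $b$-bit messages costs $O(bm)$ pulses, as in [6], but the preprocessing is now linear. An asynchronous $b$-bit message costs $O(nb)$ pulses, compared with $O(n^3b+n^3\log n)$ in [4].

Finally, the lower bound extends to rings with IDs.

**Theorem 4.** *Let $n\ge100$, $N\ge 8n$, and $k=\lfloor\log(N/2n)\rfloor$. Consider oriented rings with a leader in which the other nodes have distinct IDs from $[N]$. Every deterministic content-oblivious algorithm that computes the parity of the ring size at the leader sends more than $n\min\{\sqrt n,k\}/60$ pulses on some such ring of $n$ nodes.*

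Theorems 1 and 4 of [6] give an upper bound of $O(n\min\{\sqrt n,\log N\log n\})$. Our bound is therefore tight once $\log N\ge\sqrt n$, and within a factor $O(\log n)$ whenever $N\ge n^2$.

### 1.1 From Leader Election to Counting

We build on two ideas that Frei, Gelles, Ghazy, and Nolin [9] developed for electing a leader on rings.

The first is to run a computation that merely stabilizes in one direction of the ring, and to use the other direction to announce that it is over. We carry this idea to an arbitrary strongly connected orientation and let the two directions take turns. Each computation then announces the end of the previous one.

The second is the *solitude pattern*, the sequence of pulses that a node observes when it is connected only to itself. Nodes with the same pattern can be made to behave alike. We define its analogue for a long row of identical nodes that is disturbed at one end, and obtain a dichotomy. A disturbance either dies out, in which case reaching $d$ nodes costs at least $d^2/2$ pulses, or it passes through the entire row and leaves its nodes identical again. An algorithm that reaches $n$ nodes with the help of $E$ full passes thus pays roughly $En+n^2/E$ pulses, which is $\Omega(n^{3/2})$.

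### 1.2 Related Work

Content-oblivious algorithms first appeared in the BFS construction of Censor-Hillel, Gelles, and Haeupler [3]. The simulation of [4] communicates along a closed walk through all nodes, built from an ear decomposition. It also introduced the technique of acknowledging data pulses and then signaling their end along a different path. Chalopin et al. [6] made the overhead per round constant by covering the edges with three even subgraphs. Their counting algorithm explores a ring in stages of growing length, an idea we reuse in Section 4. For rings with $O(\log n)$-bit IDs, they count with $O(n\log^2n)$ pulses.

Leader election was solved on oriented rings by Frei et al. [9], and later on Eulerian graphs by the same authors [10]. Chalopin, Chang, Chen, Di Luna, and Zhou [5] treated unoriented rings and 2-edge-connected networks with a known size bound. Their analysis uses the DFS orientation that our nodes compute explicitly. Chang, Chen, and Zhou [7] studied trees, where they encode heights by numbers of pulses.

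With reliable messages, Mansour and Zaks [11] showed that a ring with a leader recognizes regular languages with $O(n)$ bits and needs $\Omega(n\log n)$ bits for all others. Theorem 1 gives a gap of a similar kind, in which even parity lies on the expensive side. Detecting the end of a computation through acknowledgments goes back to Dijkstra and Scholten [8]. Without a leader, anonymous rings cannot break symmetry deterministically at all [1]. Blanc, Di Luna, and Viglietta [2] study counting with one-bit messages in synchronous dynamic networks.

### 1.3 Organization

Section 2 defines the model. Section 3 presents the simulation, and Section 4 the counting algorithm. Section 5 proves the lower bounds for anonymous networks and can be read directly after Section 2. Section 6 lists open questions. Appendix A treats rings with IDs.

## 2 Preliminaries

**Notations.** We write $[N]=\{1,\dots,N\}$. Logarithms are to base 2.

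**The content-oblivious model.** The network is a simple 2-edge-connected graph with $n$ nodes and $m$ edges. Each node numbers its ports, and one node is the *leader*. The network is *anonymous*: a node's program depends only on its degree and on whether it is the leader. Algorithms are deterministic and know nothing about the network unless stated otherwise.

A node acts once at start-up and once for each pulse delivered to it. In each action, it sends finitely many pulses. A scheduler delivers the pulses one at a time, in any order, and eventually delivers all of them. The *history* of a node is the sequence of ports at which it has received pulses. It determines the node's actions and current output. This covers programs that leave pulses waiting in a buffer.

The network is *quiescent* when all nodes have started and no pulse is in transit. An algorithm *stabilizes* if it always reaches quiescence with correct outputs. It *terminates* if every node eventually commits to a correct output and ignores all later pulses. Termination is *quiescent* if no pulse reaches a terminated node.

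**Oriented rings.** In an oriented ring, the nodes agree on left and right. A history $g$ is a word over $\{\mathsf L,\mathsf R\}$. We let $\rho_{\mathsf L}(g)$ and $\rho_{\mathsf R}(g)$ be the numbers of pulses received from the left and from the right. We let $\sigma_{\mathsf L}(g)$ and $\sigma_{\mathsf R}(g)$ be the total numbers sent to the left and to the right by a node with history $g$. All four are nondecreasing as $g$ is extended.

If a node with history $g$ is the left neighbor of a node with history $g'$, then $\sigma_{\mathsf R}(g)-\rho_{\mathsf L}(g')$ pulses are in transit to the right between them, and $\sigma_{\mathsf L}(g')-\rho_{\mathsf R}(g)$ to the left.

A *row* is a sequence of consecutive nodes, listed by their histories. We write $\langle g\rangle^j$ for a row of $j$ non-leaders with history $g$. A *configuration* is a row containing the leader, read cyclically. It is *reachable* if some schedule produces it after all nodes have started.

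## 3 Simulation in 2-Edge-Connected Networks

In this section, we prove Theorem 3. Our algorithms have at most one pulse in transit at any time, so the scheduler has no choices. The difficulty is to let each node interpret the pulse correctly.

We begin with a depth-first search from the leader. Call a port *fresh* if no pulse has used it. A node first reached through a port $a$ marks $a$ as an *in-port*. While it has a fresh port, it marks one as an *out-port*, sends a pulse through it, and waits for a reply there. If a pulse arrives at a fresh port meanwhile, it marks that port as an in-port and replies at once. When no fresh port is left, it replies through $a$. The leader does the same, without a port $a$.

The search uses each edge once in each direction, and a node receives no search pulse after its final reply. Orient each edge from its out-port to its in-port. The edges of the DFS tree $\mathcal T$ then point away from the leader, and all other edges point to ancestors. Since there is no bridge, this orientation is strongly connected (Robbins [12]; see [5, Observation 9]).

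### 3.1 Warm-up: One-Way Phases

We first work in a more convenient model. A *phased algorithm* runs in phases that are alternately *backward* and *forward*. The *sending ports* of a node are its in-ports in a backward phase and its out-ports in a forward phase. Only sending ports may be used to send.

In each phase, every node performs a start action and then reacts to the pulses it receives. Once no pulse is in transit, the next phase begins. Thus, at its next start action, a node knows that it has received everything from the previous phase. The last phase has no pulses, and every node must recognize it as the last at its start.

Each node knows its parent and children in $\mathcal T$. It can send to its parent in backward phases and to its children in forward phases. We insert empty phases whenever the other direction is needed.

**Lemma 5.** *A phased algorithm can compute the OR of one bit per node, at all nodes, with two phases and at most $2(n-1)$ pulses.*

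*Proof.* In a backward phase, every non-leader that holds a 1 or receives a pulse sends a single pulse to its parent. The leader then knows the OR. In the following forward phase, it floods a pulse down $\mathcal T$ if the OR is 1. At the start of the next phase, every node knows the result. ∎

### 3.2 Running Phases With Quiescent Termination

We now implement phases using pulses alone. Each phase has a *skeleton*: a set of edges, known to their endpoints, along which the leader can reach every node in the direction of the phase. A pulse in the direction of the phase is a *call*. Each call is eventually answered by a *return* over the same edge.

Every node has a current phase, initially the forward phase 0. It also has a counter `due[q]` for each port `q`, initially 0. A node treats an arriving pulse as a return if it is waiting in `Work` and the pulse arrives at a sending port of its current phase. It treats every other pulse as a call.

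**Algorithm 1: Running the phases at node $v$**

```
procedure Join
    advance to the next phase
    for each skeleton port q that is a sending port:  due[q] += 1
    perform the start action, adding the pulses it sends to due

procedure Work
    while due[q] > 0 for some port q:
        due[q] -= 1;  send a call through q
        wait for its return, running Serve on calls that arrive meanwhile

procedure Serve(q)                          // a call has arrived at port q
    if q is a sending port of the current phase:  Join
    unless q is a skeleton port and this is the phase's first call at q:
        deliver a pulse at q to the phased algorithm,
        adding the pulses it sends to due
    Work
    send a return through q

leader:       repeat { Join; Work }
other nodes:  run Serve on every call
```

**Lemma 6.** *Suppose that, when the leader joins phase $i$, all other nodes are in phase $i-1$, no node is waiting, and all counters are 0. Then the same holds for phase $i+1$. In between, the network performs a complete execution of phase $i$. If this execution sends $Q_i$ pulses and the skeleton has $s_i$ edges, the cost is $2(s_i+Q_i)$ pulses.*

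*Proof.* We first show, by induction on the deliveries, that every pulse is interpreted correctly and that calls and returns are properly nested.

A node that has not joined phase $i$ is not waiting, so it correctly treats its first pulse as a call. This pulse arrives at a sending port of phase $i-1$, so the node joins phase $i$. From then on, it receives returns only at its sending ports and calls only at its other ports. By nesting, a return answers its most recent unanswered call. This completes the induction.

Apart from one extra call per skeleton edge, which the receiver discards, each call delivers one pulse of the phased algorithm. Each node performs its start action before any reaction. We therefore obtain a valid execution of the phase, and the number of calls is finite.

Every increase of a counter is followed by a run of `Work`, which ends only when all counters of that node are 0. Hence, when the leader's outermost `Work` ends, all counters are 0 and no node is waiting. Every node that joined has called along all its outgoing skeleton edges, so all nodes have joined. All pulses of the phase have been delivered, and each call has had one return. ∎

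**Lemma 7.** *A phased algorithm with $\varphi$ phases and at most $Q$ pulses can be run with $6m+2(n-1)(\varphi+2)+2Q$ pulses or fewer. Termination is quiescent, and the leader terminates last.*

*Proof.* After the search, which costs $2m$ pulses, we run two auxiliary phases whose skeleton consists of all edges. This is a valid skeleton by strong connectivity.

In the first, backward, phase, each non-leader sends one pulse to its parent in $\mathcal T$. It also records the port of the call that made it join, which is an out-port. The recorded edges form a spanning tree $\mathcal T'$ along which the leader reaches every node backward. In the second, forward, phase, each non-leader sends one pulse through its recorded port. Every node now knows its parent and children in both trees. By Lemma 6, these two phases cost $4(m+n-1)$ pulses.

We then run the given algorithm, with skeleton $\mathcal T'$ in backward phases and $\mathcal T$ in forward phases. This costs at most $2(n-1)\varphi+2Q$ pulses. In the last phase, every non-leader receives exactly one call and terminates after answering it. The leader terminates when its `Work` ends. ∎

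*Proof of Theorem 3.* Messages are nonempty bit strings. To simulate a round, we handle the bit positions $1,2,\dots$ in turn, each with one backward and one forward phase. Through each sending port, a node sends one pulse if the current bit of its message is 0, two pulses if it is 1, and none if there is no such bit.

After each position, we use Lemma 5 to test whether any bits remain. After each round, we use it to test whether any node is still running. This gives $O(\tau)$ phases and $O(n\tau+\beta)$ pulses, and Lemma 7 yields the first claim.

For an asynchronous algorithm, let each node send in each round the oldest unsent message at each port. This is a valid asynchronous schedule. We stop when an OR shows that no message remains. Then $\tau\le\beta+1$, and the second claim follows. ∎

## 4 Counting in Anonymous Networks

In this section, we prove the upper bound of Theorem 2. Let $H<n$ be the height of $\mathcal T$. Let $\Delta_i=i(i+1)/2$, and let $K$ be the smallest integer with $\Delta_K\ge H$. Then $K=O(\sqrt n)$ and $H\le K^2$.

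**Lemma 8.** *With $O(K)$ phases and $O(nK)$ pulses, every node learns $K$ and its depth in $\mathcal T$.*

*Proof.* We proceed in stages $i=1,2,\dots$. Before stage $i$, exactly the nodes of depth at most $\Delta_{i-1}$ know their depth.

In a forward phase, each node of depth $\Delta_{i-1}$ sends $i$ pulses to each child. A node that does not know its depth absorbs its first pulse and relays each later one to all its children. For $1\le j\le i$, a node of depth $\Delta_{i-1}+j$ thus receives $i-j+1$ pulses, and deeper nodes receive none. So a node that received $x\ge1$ pulses has depth $\Delta_i+1-x$.

An OR then tests whether some node still lacks its depth. The process stops after stage $K$. Apart from the ORs, each tree edge is used in a single stage and carries at most $K$ pulses. ∎

**Lemma 9.** *With $O(K)$ further phases and $O(nK)$ further pulses, the leader learns $n$.*

*Proof.* Give each node one *coin*, and call a node a *collector* if its depth is divisible by $K$. For $i=K,K-1,\dots,1$, run the following backward phase.

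- Each collector of depth $iK$ first exchanges as many coins as possible for *notes*, each worth $K$ coins.
- Each node with depth in $((i-1)K,\,iK]$ passes every coin it holds or receives to its parent, using one pulse per coin.

Afterwards, all remaining coins are at the leader. In one more backward phase, all notes are relayed to the leader, using one pulse per note and edge. The leader now holds a total value of $n$.

There are at most $n/K$ notes, and each crosses at most $K^2$ edges. Each trip of a coin to the next collector crosses at most $K$ edges. Fewer than $n$ trips start at non-collectors, so it remains to bound the trips that start at collectors.

Let $Z(c)$ consist of a collector $c$ and its descendants at distance less than $K$. These sets partition the nodes. The number of coins that $c$ sends is less than $K$, and it is at most the size of the subtree of $c$. Either this subtree equals $Z(c)$, or $|Z(c)|\ge K$. In both cases, $c$ sends at most $|Z(c)|$ coins. Hence at most $n$ trips start at collectors, and the total cost is at most $3nK$. ∎

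*Proof of the upper bound of Theorem 2.* After Lemmas 8 and 9, the leader broadcasts $n$ in binary. It uses two ORs per bit, one for the bit and one to say whether more bits follow. In total there are $O(K+\log n)$ phases and $O(nK+n\log n)$ pulses. By Lemma 7, the cost is $O(m+n^{3/2})$. ∎

## 5 Lower Bound on Message Complexity in Anonymous Rings

Fix any deterministic programs for the leader and for the non-leaders of an oriented ring. Both remaining anonymous bounds follow from one pumping lemma, which makes no assumption about the task.

**Lemma 10.** *Let $n\ge100$, and suppose that no execution on the ring of $n$ nodes sends more than $n^{3/2}/8$ pulses. Then there are a row $\Lambda$ of at most $n/2$ nodes, containing the leader, and a history $h$ such that $\Lambda\langle h\rangle^j$ is a reachable, quiescent configuration for every $j\ge0$.*

### 5.1 Boundary Patterns

Call a history $h$ *calm* if $\sigma_{\mathsf R}(h)=\rho_{\mathsf L}(h)$ and $\sigma_{\mathsf L}(h)=\rho_{\mathsf R}(h)$. This says that no pulse is in transit between two neighbors with history $h$.

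Suppose that pulses are fed from the left into a long row of such nodes. We schedule the row so that all its nodes observe prefixes of a single word. The rule is that a node receives its next pulse from the left only when everything to its right has come to rest.

**Definition 11 (Boundary pattern).** Let $h$ be calm. We define letters $p_1,p_2,\dots$ and write $h_t=h\,p_1\cdots p_t$. Set $p_1=\mathsf L$ and $f(0)=0$. For $t=1,2,\dots$, proceed as follows.

- If $\sigma_{\mathsf R}(h_t)\ge\rho_{\mathsf L}(h_t)$, set $T=t$ and stop.
- Otherwise, let $f(t)$ be the largest $s\le t$ with $\rho_{\mathsf L}(h_s)=\sigma_{\mathsf R}(h_t)$. Set $p_{t+1}=\mathsf R$ if $\sigma_{\mathsf L}(h_{f(t)})>\rho_{\mathsf R}(h_t)$, and set $p_{t+1}=\mathsf L$ otherwise.

If the process never stops, set $T=\infty$.

For $1\le t<T$, we have $\rho_{\mathsf L}(h_0)=\sigma_{\mathsf R}(h_0)\le\sigma_{\mathsf R}(h_t)<\rho_{\mathsf L}(h_t)$. Hence $f(t)$ exists and $f(t)<t$. The function $f$ is nondecreasing, and for all $0\le t<T$,

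$$\rho_{\mathsf L}(h_{f(t)})=\sigma_{\mathsf R}(h_t)\qquad\text{and}\qquad p_{f(t)+1}=\mathsf L. \tag{1}$$

Define the *staircases* $S(0)=\langle h\rangle$ and $S(t)=\langle h_t\rangle\,S(f(t))$ for $1\le t<T$. The *depth* $d(t)$ of $S(t)$ is its number of nodes minus one. Since $f$ is nondecreasing, induction shows that $d$ is nondecreasing. Since $f(t+1)\le t$, it follows that $d(t+1)\le d(t)+1$.

The histories in a staircase have distinct lengths. Therefore, *the nodes of a staircase of depth $d$ have received at least $d(d+1)/2$ pulses in total.*

Let $\bar S(t)$ be $S(t)$ followed by infinitely many nodes with history $h$. Then $\bar S(t)=\langle h_t\rangle\,\bar S(f(t))$ also holds for $t=0$. To *feed* a row means to deliver a pulse from the left to its first node.

**Lemma 12.** *Let $0\le s\le t<T$.*

1. *Deliveries inside the row, together with $\rho_{\mathsf L}(h_t)-\rho_{\mathsf L}(h_s)$ feeds, can turn $\bar S(s)$ into $\bar S(t)$.*
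2. *If $p_{t+1}=\mathsf L$, then no pulse is in transit inside $\bar S(t)$.*
3. *If $T<\infty$, then $\bar S(T-1)$ can be turned into $\langle h_T\rangle^j\,\bar S(T-1)$ for every $j\ge1$. This takes one feed if $p_T=\mathsf L$, and none otherwise.*

*Proof.* (1) We use induction on $t$, so it suffices to treat $s=t-1$. Deliver the letter $p_t$ to the first node. If $p_t=\mathsf L$, this is the feed. If $p_t=\mathsf R$, the second node has history $h_{f(t-1)}$, and the pulse is in transit by the definition of $p_t$. The row is now $\langle h_t\rangle\,\bar S(f(t-1))$.

Since $f(t-1)\le f(t)<t$, the induction hypothesis turns the tail $\bar S(f(t-1))$ into $\bar S(f(t))$. By (1), this takes $\sigma_{\mathsf R}(h_t)-\rho_{\mathsf L}(h_{f(t-1)})$ feeds. That is exactly the number of pulses in transit from the first node to the second.

(2) For $t=0$, this holds because $h$ is calm. For $t\ge1$, consider the first two nodes. By (1), no pulse travels to the right between them. Since $p_{t+1}=\mathsf L$, none travels to the left. The claim for the tail follows by induction, because $p_{f(t)+1}=\mathsf L$.

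(3) Deliver $p_T$ to the first node as before, obtaining $\langle h_T\rangle\,\bar S(f(T-1))$. We have $\sigma_{\mathsf R}(h_T)\ge\rho_{\mathsf L}(h_T)$, so the first node can feed the tail until the second node has received $\rho_{\mathsf L}(h_T)$ pulses from the left. By part 1, we can turn the tail into $\bar S(T-1)$. If $p_T=\mathsf L$, at least one feed is still available afterwards. We can therefore repeat the argument on the tail as often as we like. ∎

In parts 1 and 3, the last node of the resulting staircase still has history $h$. Neither it nor any later node has received a pulse. Hence both parts apply to finite rows, provided that they are long enough to contain this node.

Exchanging left and right gives a second pattern for $h$, with its own staircases. We write $S'(t')$ for these, listed so that the longest history is at the right end.

### 5.2 The Scheduler

We now schedule rings of all sizes at once. The *state* of the scheduler consists of a row $\Gamma$ containing the leader, a history $h$, and indices $t,t'$ of two staircases for $h$. If $h$ is not calm, then $t=t'=0$ and both staircases are $\langle h\rangle$. The state describes the configurations

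$$C_j=\Gamma\;S(t)\;\langle h\rangle^j\;S'(t'),\qquad j\ge0.$$

The *width* $w$ is the number of nodes of $C_0$. The *core* of $C_j$ consists of the $j+2$ consecutive nodes with history $h$ outside $\Gamma$.

We maintain the invariant that every $C_j$ is reachable. Initially, $\Gamma$ is the leader alone, all histories are empty, and $w=3$. Two core nodes are adjacent, so the invariant implies $\sigma_{\mathsf R}(h)\ge\rho_{\mathsf L}(h)$ and $\sigma_{\mathsf L}(h)\ge\rho_{\mathsf R}(h)$.

The scheduler makes the first applicable move from the following list.

1. **Flush.** Suppose that $h$ is not calm, say $\sigma_{\mathsf R}(h)>\rho_{\mathsf L}(h)$; the other case is symmetric. Deliver a pulse from the left to every core node except the leftmost. Add the leftmost core node to $\Gamma$, and replace $h$ by $h\mathsf L$. The width grows by 1.

2. **Deliver.** If a pulse is in transit to a node of $\Gamma$, deliver it. The width is unchanged.

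3. **Advance.** Suppose that $p_{t+1}=\mathsf R$, or that a pulse is in transit from $\Gamma$ to the first node of $S(t)$.
   - **Climb.** If $t+1<T$, replace $S(t)$ by $S(t+1)$, using Lemma 12(1). The width grows by $d(t+1)-d(t)\le1$.
   - **Wave.** If $t+1=T$, use Lemma 12(3) to turn $C_{j+2}$ into $\Gamma\,\langle h_T\rangle^{j+2}\,S(t)\,S'(t')$. Read cyclically, this is the configuration $C_j$ of a new state. In that state, $\Gamma$ is replaced by $S(t)\,S'(t')\,\Gamma$, the history $h$ is replaced by $h_T$, and both indices are 0. The width grows by 2.

4. The mirror image of move 3, applied to $S'(t')$.

Whether a move applies does not depend on $j$. A move that increases the width by $\delta$ turns the old $C_{j+\delta}$ into the new $C_j$ by at least one legal delivery. Hence the invariant is preserved.

**Lemma 13.** *If no move applies, then every $C_j$ is quiescent.*

*Proof.* Since move 1 does not apply, $h$ is calm, so no pulse is in transit inside the core. Since move 2 does not apply, no pulse is heading to a node of $\Gamma$. Since moves 3 and 4 do not apply, no pulse is leaving $\Gamma$, and Lemma 12(2) applies to both staircases. ∎

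*Proof of Lemma 10.* Let $M\le n^{3/2}/8$ bound the number of pulses sent on the ring of $n$ nodes. Run the scheduler as long as $w\le n/2$ and some move applies. The width stays at most $n/2+2$, so the successive configurations $C_{n-w}$ belong to one execution on this ring. Hence the scheduler stops after at most $M$ moves.

If it stops with $w\le n/2$, then Lemma 13 proves the claim with $\Lambda=S'(t')\,\Gamma\,S(t)$. Assume for a contradiction that it stops with $w>n/2$.

Let $E$ be the number of flushes and waves. They divide the run into $E+1$ *epochs*, each with two staircases. Let $D$ be the sum of the depths of these $2(E+1)$ staircases at the ends of their epochs. The list of moves gives

$$w\le3+2E+D.$$

Each flush or wave lengthens $h$, so $|h|\ge E$. The core of $C_{n-w}$ has $n-w+2\ge n/2$ nodes, each of which has received $|h|$ pulses.

The staircases of a finished epoch become part of $\Gamma$, where histories only grow. The $2(E+1)$ staircases thus occupy disjoint sets of nodes, and one of depth $d$ accounts for at least $d^2/2$ deliveries. These two observations and the Cauchy–Schwarz inequality give

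$$M\ge\frac{En}{2}\qquad\text{and}\qquad M\ge\frac{D^2}{4(E+1)}. \tag{2}$$

The first inequality yields $E\le\sqrt n/4$. Since $n\ge100$, we get $D>n/2-3-\sqrt n/2\ge0.42\,n$ and $4(E+1)\le1.4\sqrt n$. The second inequality now yields $M\ge0.126\,n^{3/2}$, a contradiction. ∎

### 5.3 Consequences for Counting

*Proof of Theorem 1.* Suppose that an algorithm sends at most $n^{3/2}/8$ pulses on the ring of $n$ nodes. By Lemma 10, every ring with at least $n/2$ nodes has a complete execution in which the leader ends with one and the same history. Its output is then the same on all these rings, which rules out tasks 1 and 2.

On the ring of $n$ nodes itself, at least $n/2\ge3$ consecutive nodes end with the same history, and hence the same output. This rules out task 3. ∎

*Proof of the lower bound of Theorem 2.* First, a terminating counting algorithm must use every edge. Otherwise, subdivide an unused edge and delay the pulses of the new node until all other nodes have terminated. The leader's output is unchanged, although $n$ has grown. So at least $m$ pulses are sent on every network, which proves the claim for $m\ge n^{3/2}$.

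Now let $m<n^{3/2}$. Take an oriented ring of $n$ nodes and a set $U$ of $\lceil n/2\rceil$ consecutive nodes containing the leader. Add $m-n$ chords inside $U$. There is room for them because $n\ge200$. We may assume that the algorithm sends a bounded number of pulses on this network.

Regard $U$ as the leader of a ring with $n'=\lfloor n/2\rfloor+1$ nodes. At start-up and after each delivery from outside, this leader delivers the pulses inside $U$, in a fixed order, until none is left. This internal run is finite for every history that can occur on this ring. On other histories, we define the leader arbitrarily.

If at most $(n')^{3/2}/8$ pulses are sent, Lemma 10 gives complete executions on rings of $n'$ and $n'+1$ nodes in which $U$ behaves identically. The algorithm then gives the same output on networks of $n$ and $n+1$ nodes, a contradiction. ∎

## 6 Conclusion and Open Questions

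We have shown that deterministic counting in anonymous content-oblivious networks with a leader takes $\Theta(m+n^{3/2})$ pulses, and that message passing can be simulated after linear preprocessing.

Our results do not settle rings with $O(\log n)$-bit IDs, where counting still lies between $\Omega(n\log n)$ and $O(n\log^2n)$ pulses. Our lower bounds also do not cover randomized algorithms. Finally, the worst-case overhead per bit of simulating asynchronous algorithms in anonymous networks is now between $\Omega(\sqrt n)$ and $O(n)$, and it would be interesting to determine it.

## Appendix A: Rings With IDs

In this section, we prove Theorem 4. Frei et al. [9] use the pigeonhole principle to find many IDs whose solitude patterns share a long prefix. We apply the same principle along every history, so that nodes behave anonymously until they have paid for revealing their IDs.

Fix the leader's program. Assume that every execution on a ring of $n$ nodes sends at most $M\le n\min\{\sqrt n,k\}/60$ pulses. Note that $k\ge2$.

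Encode an action that sends $x$ pulses to the left and $y$ to the right as $1^x01^y0$. The *code* $c_i(g)$ is the concatenation of the actions of a node with ID $i$ along the history $g$, including start-up. It ends with its $2(|g|+1)$-th zero and contains one 1 per pulse sent. Call a node *heavy* if its current code is longer than $k$.

**Lemma 14.** *In every execution on a ring of $n$ nodes, at most $n/10$ nodes are heavy.*

*Proof.* For a heavy node, twice the number of pulses received plus the number sent is at least $k-1$. Summing over all nodes shows that there are at most $3M/(k-1)\le n/10$ heavy nodes. ∎

For each history $g$, we define a *pool* $\Pi(g)$ of IDs. Start with $[N]$ and read the codes $c_i(g)$ bit by bit. At each position, keep the IDs that have the majority bit, preferring 0 in a tie. Stop when the common prefix is a complete code or has $k$ bits. Call $g$ *light* if the code is complete.

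This construction has the following properties.

- Every pool has at least $N/2^k\ge2n$ IDs.
- Pools only shrink as the history is extended, and prefixes of light histories are light.
- If $g$ is light, all IDs in $\Pi(g)$ act identically along $g$.
- If $g$ is not light, a node with history $g$ and an ID from $\Pi(g)$ is heavy.

The empty history is light. Otherwise, giving all non-leaders IDs from its pool would contradict Lemma 14.

Define a *generic* program that acts on each light history $g$ like the IDs in $\Pi(g)$, and sends nothing on other histories. A generic node with a light history $g$ can be given any ID from $\Pi(g)$ without changing the execution so far. On a ring with at most $2n$ nodes, unused IDs are always available.

*Proof of Theorem 4.* Run the scheduler of Section 5.2, again while $w\le n/2$, with the patterns of the generic program. We maintain that the nodes outside $\Gamma$ are generic and have light histories. A node that joins $\Gamma$ receives an unused ID from the pool of its history and follows that ID's program from then on. Each $C_j$ with at most $2n$ nodes can thus be completed to a reachable configuration with distinct IDs.

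A flush never creates a history that is not light. If, say, $h\mathsf L$ were not light, we could give all core nodes of $C_{n-w}$ but the leftmost IDs from $\Pi(h\mathsf L)$ and then make the deliveries. This would create more than $n/2$ heavy nodes, contradicting Lemma 14.

If move 3 applies and $h_{t+1}$ is light, then all histories that the move creates are prefixes of $h_{t+1}$, and hence light. If $h_{t+1}$ is not light, we make the following move instead, and we treat move 4 symmetrically.

- **Expel.** Give the first node of $S(t)$ an unused ID from $\Pi(h_{t+1})$, and deliver $p_{t+1}$ to it. Add this node, which is now heavy, to $\Gamma$, and replace $t$ by $f(t)$.

If $t\ge1$, the width is unchanged and the depth of the staircase drops by 1. If $t=0$, the width grows by 1. In both cases, all $C_j$ remain reachable.

As before, the scheduler stops after at most $M$ moves. Suppose that it stops with $w>n/2$, after $X$ expulsions. Then $w\le3+2E+D+X$, and $X\le n/10$ by Lemma 14. The inequalities (2) hold with the same proof. The first gives $E\le\sqrt n/30$, so $D>n/3$ and $4(E+1)<\sqrt n$. The second then gives $M>n^{3/2}/9$, a contradiction.

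So the scheduler stops because no move applies. By Lemma 13, $C_{n-w}$ and $C_{n+1-w}$ are quiescent. After assigning the remaining IDs, we have complete executions on rings of $n$ and $n+1$ nodes in which the leader has the same history. It outputs the wrong parity in one of them. ∎
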